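\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[small]{titlesec}

\def\A{{\rm A}}
\def\B{{\rm B}}
\def\O{{\rm O}}
\def\M{{\rm M}}
\def\R{\mathbb{R}}

\title{\large\bf Lambert's Theorem: a Matter of Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Lambert's theorem ties the time of flight on a Keplerian arc to the chord, the sum of the two radii and the energy. We give a proof (Sects.~\ref{linear} and \ref{parity}) in which the Kepler problem is never solved. We carry the midpoint of the arc around the center without altering its velocity vector. The derivatives of the time and of the position with respect to Sundman's parameter then change by odd functions, so their integrals over the arc do not change. The proof uses no conic section, no Kepler equation and no calculus of variations. It treats together all energies, dimensions and numbers of turns, and it includes collisions and coinciding ends. We recover the classical formulas (Sect.~\ref{formulas}) and compare with earlier proofs (Sects.~\ref{timeline} and \ref{final}).

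\section{Preliminaries}
\label{prelim}
We work in the generality of Albouy \cite{albouy}, where the motion continues after a collision. We take our definitions from that paper and use none of its lemmas.

\medskip\noindent{\bf Terminology and notation.} A body with position $q\in\R^d$ and velocity $v=\dot q$ is attracted by the origin $\O$. With $r=\|q\|$, Newton's equation and the conserved energy are
\begin{equation}\label{newton}
\dot v=-\frac{q}{r^3},\qquad H=\frac12\|v\|^2-\frac1r.
\end{equation}

\medskip\noindent{\bf Definition 1.} An {\it extended solution} is a continuous map $t\mapsto q$, defined on $\R$, which solves Newton's equation except at isolated instants where $q=\O$, the {\it collisions}. If there is a collision, we require that $q$ stay on one closed half-line issuing from $\O$ and that $H$ keep one value throughout. An extended solution which stays on such a half-line is {\it rectilinear}.
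\medskip

As is classical, an initial condition $(q,v)$ with $q\neq\O$ determines exactly one extended solution. If $q$ and $v$ are linearly independent, the angular momentum keeps the body away from $\O$. Otherwise the solution is rectilinear, and it is continued past a collision at $t_0$ by $q(t_0+\tau)=q(t_0-\tau)$.

\medskip\noindent{\bf Definition 2.} A {\it Keplerian arc} is the restriction of an extended solution to an interval $[t_\A,t_\B]$, taken up to a translation of time. Its {\it ends} are $\A=q(t_\A)$ and $\B=q(t_\B)$, and its {\it elapsed time} is $\Delta t=t_\B-t_\A>0$. We write $r_\A=\|\O\A\|$ and $r_\B=\|\O\B\|$. Any of the points $\O$, $\A$, $\B$ may coincide.

\section{The statement}
\label{statement}
A {\it continuous change} is a family of arcs, indexed by a parameter $\lambda$ in an interval, such that $\Delta t$ is continuous in $\lambda$ and $q(t_\A+\theta\Delta t)$ is continuous in $(\lambda,\theta)$ for $0\leq\theta\leq1$.

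\medskip\noindent{\bf Theorem 1 (Lambert).} If $\|\A\B\|$, $r_\A+r_\B$ and $H$ are constant during a continuous change of Keplerian arc in $\R^d$, then so is $\Delta t$.

\medskip\noindent{\bf Theorem 2 (Lambert).} Every Keplerian arc is joined to a rectilinear arc by a continuous change during which $\|\A\B\|$, $r_\A+r_\B$, $H$ and $\Delta t$ are constant.

\medskip\noindent{\bf Remark 1.} These are Theorems 1 and 2 of \cite{albouy}, with $\Delta t$ added to the constants in the second. Our proof of Theorem~1 uses only the continuity of $\Delta t$. It therefore applies to any topology on the space of arcs for which the elapsed time is continuous.

\section{Two linear equations}
\label{linear}
Our only tool is the classical change of time $dt=r\,ds$. We set $p=rv$, with $p=0$ at collisions, and we denote $d/ds$ by a prime.

\medskip\noindent{\bf Lemma 1.} Every extended solution can be reparametrized by an increasing variable $s$, which runs over $\R$ and whose origin is arbitrary, so that for all $s$
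\begin{equation}\label{lin}
t'=r,\qquad q'=p,\qquad r''=2Hr+1,\qquad p''=2Hp.
\end{equation}

\medskip\noindent{\bf Proof.} By the definition of $H$,
\begin{equation}\label{norm}
\|p\|^2=2Hr^2+2r.
\end{equation}
So $p$ is continuous. As $|\langle q,v\rangle|\leq\|p\|$, the function $\langle q,v\rangle$, extended by $0$ at collisions, is also continuous. Choose a constant $s_0$ and set
$$s=\langle q,v\rangle-2Ht+s_0.$$
Away from collisions, $\dot s=\|v\|^2-1/r-2H=1/r$. Hence $s$ is a continuous and strictly increasing function of $t$. Still away from collisions, we have $v'=-q/r^2$ and
\begin{equation}\label{first}
t'=r,\qquad q'=p,\qquad r'=\langle q,v\rangle=s-s_0+2Ht.
\end{equation}
Thus $r''=1+2Hr$. Differentiating $p=rv$ twice gives
\begin{equation}\label{second}
p'=r'v-\frac qr,\qquad
p''=r''v-\frac{r'q}{r^2}-v+\frac{r'q}{r^2}=(r''-1)v=2Hp.
\end{equation}

The right-hand sides of (\ref{first}) are continuous. By the mean value theorem, (\ref{first}) also holds at the isolated collisions, and then so does $r''=1+2Hr$. A solution with a collision is $q=r\varepsilon$ for a fixed unit vector $\varepsilon$, whence $p''=r'''\varepsilon=2Hp$ everywhere. Finally, the linear system (\ref{lin}) keeps $t$ bounded while $s$ is bounded, so $s\to\pm\infty$ as $t\to\pm\infty$.\qed

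\section{A proof by parity}
\label{parity}
Given an arc, we choose the origin of $s$ so that the arc corresponds to a symmetric interval $[-\sigma,\sigma]$. We call the position $\M$ at $s=0$ the {\it midpoint} of the arc.

\medskip\noindent{\bf Lemma 2.} Two arcs with the same $H$, $\sigma$, $r(0)$ and $p(0)$ have the same $\Delta t$, $\B-\A$ and $r_\A+r_\B$.

\medskip\noindent{\bf Proof.} Let $f$ be the difference of the two functions $s\mapsto(r,p)$. Then $f''=2Hf$ and $f(0)=0$. The function $-f(-s)$ solves the same equation, with the same value and the same derivative at $0$. So $f$ is odd. But
$$
\Delta t=\int_{-\sigma}^{\sigma}r\,ds,\qquad
\B-\A=\int_{-\sigma}^{\sigma}p\,ds,\qquad
r_\A+r_\B=r(-\sigma)+r(\sigma),
$$
and adding an odd function to $(r,p)$ alters none of these.\qed

\medskip\noindent{\bf Proof of Theorem 2.} We may assume that the arc is not rectilinear. The vector $\O\M$ and the velocity $v_\M$ at the midpoint then span a plane. In this plane, {\it move $\M$ along a circle centered at $\O$ until $\O\M$ is parallel to $v_\M$, keeping the vector $v_\M$ and the number $\sigma$ fixed.} For each position of $\M$, take the extended solution with initial condition $(\M,v_\M)$ at $s=t=0$, and restrict it to $-\sigma\leq s\leq\sigma$.

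The last arc is rectilinear. Since $\|\O\M\|$ and $v_\M$ are fixed, so are $H$, $r(0)$ and $p(0)$. By Lemma~2, $\|\A\B\|$, $r_\A+r_\B$ and $\Delta t$ are constant.

The change is continuous. Indeed, by (\ref{first}) and (\ref{second}) the initial data of the linear system (\ref{lin}) depend continuously on $\M$, so $t$ and $q$ are continuous in $(\M,s)$. As $t$ increases strictly with $s$, the inverse function $s$, and with it $q$, is continuous in $(\M,t)$.\qed

\medskip\noindent{\bf Proof of Theorem 1.} Fix the values of $\|\A\B\|$, $r_\A+r_\B$ and $H$. A continuous real function on an interval which takes at most countably many values is constant. So it suffices to show that at most countably many values of $\Delta t$ are possible. By Theorem~2, each of them occurs on a rectilinear arc.

On such an arc $|r_\B-r_\A|=\|\A\B\|$, which leaves at most two possibilities for $(r_\A,r_\B)$. Now count $s$ from the initial instant. Since $|r'|=\|p\|$, Eq.~(\ref{norm}) determines $r'(0)$ up to sign from $r(0)=r_\A$. The equation $r''=2Hr+1$ thus leaves at most four possibilities for the function $r$. Each is analytic, and is nonconstant because the body cannot stay at rest. So each gives at most countably many solutions $s_\B$ of $r(s_\B)=r_\B$, and at most countably many values of $\Delta t=\int_0^{s_\B}r\,ds$.\qed

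\section{Explicit formulas}
\label{formulas}
Both theorems are now proved. The following remarks connect the proof with familiar expressions.

\medskip\noindent{\bf Remark 2.} Take $\M=(\cos\phi,\sin\phi)$ and $v_\M=(1,0)$, so that $H=-1/2$. System (\ref{lin}) gives
$$r=1+\cos\phi\sin s,\qquad p=(\cos s,-\sin\phi\sin s),$$
$$q=(\cos\phi+\sin s,\ \sin\phi\cos s).$$
The angle $\phi$ enters only the odd terms of $r$ and $p$. For every $\phi$ we get $\Delta t=2\sigma$, $\|\A\B\|=2|\sin\sigma|$ and $r_\A+r_\B=2$. The arc is circular for $\phi=\pi/2$. It is rectilinear for $\phi=0$, and then contains a collision if $\sigma\geq\pi/2$.

\medskip\noindent{\bf Remark 3.} Let $X$ solve $X''=2HX+1$ with $X(0)=X'(0)=0$. This even function satisfies $X'^2=2HX^2+2X$ and takes every value $x\geq0$ such that $Hx+1\geq0$. On a rectilinear arc of energy $H$, the initial value of $(r,r')$ is therefore a value of $(X,X')$, and $r$ is a translate of $X$. By Theorem~2, for every arc there are numbers $u_1<u_2$ such that
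$$
\Delta t=\int_{u_1}^{u_2}X(u)\,du,\qquad
\{2X(u_1),2X(u_2)\}=\{r_\A+r_\B\pm\|\A\B\|\}.
$$
For $H=-1/2$ we have $X=1-\cos u$, and this is Lagrange's formula. For $H=0$ we have $X=u^2/2$, and this is Euler's formula
$$6\Delta t=\bigl(r_\A+r_\B+\|\A\B\|\bigr)^{3/2}\mp\bigl(r_\A+r_\B-\|\A\B\|\bigr)^{3/2}.$$

\medskip\noindent{\bf Remark 4.} The Maupertuis action of an arc is
$$\int_{t_\A}^{t_\B}\|v\|^2dt=\int_{-\sigma}^{\sigma}(2Hr+2)\,ds=2H\Delta t+4\sigma.$$
It too is constant while $\M$ turns, in agreement with Hamilton \cite{hamilton}.

\section{Earlier demonstrations}
\label{timeline}
A full timeline is given in \cite[Sect.~9]{albouy}. We list the works to which our proof is indebted or with which it should be compared. For the entries before 2019 we rely on that timeline, on abstracts and on recollection, rather than on a reading of the originals.

{\bf 1761.} Lambert \cite{lambert} proves the theorem geometrically for ellipses, and reduces the computation of the time to the rectilinear motion. Euler had the parabolic formula in 1743.

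{\bf 1780--1878.} Lagrange \cite{lagrange}, Gauss \cite{gauss} and Adams \cite{adams} develop the proof by the eccentric anomaly which is now in the textbooks. It is the closest relative of ours (see Sect.~\ref{adams}).

{\bf 1834.} Hamilton \cite{hamilton} obtains the theorem from the corresponding property of the action.

{\bf 1912--1967.} The change of time $dt=r\,ds$ is commonly named after Sundman \cite{sundman}. The resulting linear equations for $r$ and $q$ are associated with Sperling \cite{sperling} and Burdet \cite{burdet}. Lemma~1 is thus a known result.

{\bf 1973--1989.} Several authors treat the three kinds of conic section together. Sim\'o \cite{simo} and Kriz \cite{kriz} apply regularization to Lambert's boundary value problem. Correas (1976, see \cite{albouy}) proves the theorem through one formula for $\Delta t$ in Stumpff's functions. Sarnecki \cite{sarnecki} integrates the motion in a variable suited to all orbits, including the rectilinear ones.

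{\bf 1978.} Battin, Fill and Shepperd \cite{bfs} show that the distance from the center to the ``mean point'', where the velocity is parallel to the chord, is invariant under Lambert's transformation. On an arc of less than one turn this point is our $\M$. That $\M$ stays at a fixed distance from $\O$ is therefore their observation. We use it to define the transformation.

{\bf 1983.} Souriau \cite{souriau} deduces the theorem from a set of formulas for the Kepler problem. We owe to his treatment of this problem the expression $\langle q,v\rangle-2Ht$ for the parameter $s$.

{\bf 2019.} Albouy \cite{albouy} gives a variational proof and a constructive proof. Albouy and Zhao \cite{az} extend the variational one to spaces of constant curvature. We borrow two things from \cite[Sect.~6]{albouy}: keeping the chord parallel to itself, and deducing Theorem~1 from the discreteness of the rectilinear arcs with given invariants.

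\section{Final comments}
\label{final}
What we propose as new is the parity argument of Lemma~2, together with the construction of the continuous change by turning the midpoint. We have not met this argument elsewhere. We end by saying what it removes from the shortest proofs known to us.

\subsection{Comments on the proof by Lagrange, Gauss and Adams}
\label{adams}
Take an ellipse with semimajor axis $1$ and eccentricity $e$. Let $u_0\mp\sigma$ be the eccentric anomalies of the ends, and let $k=e\cos u_0$. Trigonometric identities give
$$r_\A+r_\B=2-2k\cos\sigma,\qquad \|\A\B\|^2=4(1-k^2)\sin^2\sigma,$$
$$\Delta t=2\sigma-2k\sin\sigma.$$
Adams observes that only $k$ and $\sigma$ appear. As $1-k=\|\O\M\|$, this is in substance the elliptic case of Lemma~2.

This computation is short because it begins after the Kepler problem has been solved. It needs the shape of the orbit, its parametrization, Kepler's equation and the relation between the energy and the major axis. One must then solve for $k$ and $\sigma$, start again for hyperbolas, and treat parabolas separately or as a limit. Stumpff's functions merge the three cases, but one still writes down the solution and computes with identities between these functions.

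Lemma~2 needs no expression for any of the three quantities. Starting from Newton's equation, our whole computation consists of $\dot s=1/r$ and the lines (\ref{first}) and (\ref{second}). The sign of $H$ plays no role in it.

\subsection{Comments on Albouy's two proofs}
The variational proof \cite[Sect.~4]{albouy} rests on Hamilton's formula for the variation of the action and on the eccentricity vector. It differentiates along the change, and then along a second family of arcs with fixed ends, whose existence comes from the equation of the conics. It is written for nonrectilinear arcs.

The constructive proof \cite[Sect.~6]{albouy} uses the equation of the conics, a family of affine maps studied in six lemmas, the law of areas and Kepler's third law. It treats $\A=\B$ separately. It reaches the rectilinear arc as a limit, in which the affine maps degenerate.

Our proof uses none of these ingredients. The rectilinear arc is an ordinary member of the family, because the linear system (\ref{lin}) has no singularity when $\O\M$ becomes parallel to $v_\M$. For the same reason, arcs with several turns, with $\A=\B$ or with an end at $\O$ need no separate discussion.

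\end{document}
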